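\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\spi}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{The H\"older winding problem for arbitrary spirals,\\ and sharp exponents for maps between spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraser determined the pairs of H\"older exponents possible for a homeomorphism from a line segment to a polynomial spiral and for its inverse. We solve this problem for every winding function, with no regularity hypothesis, and then for every metric arc. We also replace the segment by a second spiral. We find all pairs of exponents for homeomorphisms between two polynomial spirals, and the sharp H\"older exponent for homeomorphisms between any two elliptical polynomial spirals. For the latter, upper bounds were given by Burrell, Falconer and Fraser and by Chrontsios-Garitsis and Vellis. The optimal maps need not match turns with turns, and in some cases they must turn the spiral inside out.
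\end{abstract}

\section{Introduction: winding segments and deforming spirals}

Spirals occur in models of turbulence, as orbits of planar flows, and in conformal welding. They are typically well behaved away from their centre, and one way to measure the singularity there is to ask how much a segment must be distorted to wind it onto the spiral.

A \emph{winding function} is a continuous, strictly decreasing function $\phi:[1,\infty)\to(0,\infty)$ tending to $0$. Its spiral is
\[
\spi(\phi)=\{\phi(x)e^{ix}:x>1\}.
\]
For $0<\alpha\leq1\leq\beta<\infty$, a homeomorphism $f$ is \emph{$(\alpha,\beta)$-H\"older} if there is $C>0$ with
\[
C^{-1}|u-v|^\beta\leq|f(u)-f(v)|\leq C|u-v|^\alpha
\]
for all $u,v$, and it is \emph{$\alpha$-H\"older} if the upper bound holds. The \emph{winding problem} asks when there is such a map from $(0,1)$ onto a given spiral.

Katznelson, Nag and Sullivan \cite{KNS} found bi-Lipschitz solutions for logarithmic spirals, and Fish and Paunescu \cite{FP} ruled them out for sub-exponential winding. Fraser and Yu \cite{FY} derived restrictions on $\alpha$ and $\beta$ from the Assouad spectrum. The sharp answer for the polynomial spirals $\spi_p=\spi(x^{-p})$, $p>0$, is the main theorem of Fraser \cite{F}: a solution exists if and only if
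\begin{equation}\label{fraser}
\frac1\alpha-\frac1\beta\geq\frac1p .
\end{equation}
Chrontsios-Garitsis and Vellis \cite{CV} treated the forward exponent for much more general spirals. For $\alpha<1$ their criterion reduces, for $\spi(\phi)$, to $\sum_n\phi(n)^{1/\alpha}<\infty$. It rests on the fact that an arc has an $\alpha$-H\"older parametrisation exactly when it has finite $1/\alpha$-variation, and it gives no control of the inverse. Our first aim is to control both exponents, for all winding functions and indeed for all arcs.

Fraser \cite{F} also proposed finding the sharp exponents for other pairs of homeomorphic sets. Burrell, Falconer and Fraser \cite{BFF} took this up for the \emph{elliptical spirals}
\[
\spi_{p,q}=\{x^{-p}\cos x+ix^{-q}\sin x:x>1\}\qquad(0<p\leq q).
\]
Using dimension profiles, they bounded the exponent of an $\alpha$-H\"older map from $\spi_{p,q}$ onto $\spi_{r,s}$ by
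\begin{equation}\label{bff}
\alpha\leq\frac{p+q+r+s-pr+qs}{(2+s-r)(p+q)}\qquad(p,r\leq1).
\end{equation}
The bound $\alpha\leq r/p$ for $p\leq1$ was proved in \cite{CV}. It was shown there to be sharp for maps $\spi_p\to\spi_r$ with $r\leq p\leq 1$, and to be sometimes better and sometimes worse than \eqref{bff} in the elliptical case. Our second aim is to find the sharp exponent for homeomorphisms $\spi_{p,q}\to\spi_{r,s}$ for all parameters, and all pairs $(\alpha,\beta)$ for homeomorphisms $\spi_p\to\spi_r$.

\section{Main results: sharp criteria for H\"older winding}

Throughout, $0<\alpha\leq1\leq\beta<\infty$. The constants implicit in $\lesssim$, $\gtrsim$, $\approx$ and $O(\cdot)$ may depend on the exponents, curves and maps under discussion, but not on points or indices. We write $a\wedge b$ for the minimum, $a\vee b$ for the maximum, and $|I|$ for the length of an interval.

Let $z$ be a homeomorphism from an interval onto a bounded curve. An $(\alpha,\beta)$-H\"older parametrisation of the curve exists if and only if there is a monotone real function $H$ with
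\begin{equation}\label{H}
|z(x)-z(y)|^{1/\alpha}\lesssim|H(x)-H(y)|\lesssim|z(x)-z(y)|^{1/\beta}.
\end{equation}
Indeed, such an $H$ is a homeomorphism onto a bounded interval, and the parametrisations are the maps $z\circ H^{-1}$, up to an affine change of variable.

\begin{thm}\label{winding}
Let $\phi$ be any winding function and $z(x)=\phi(x)e^{ix}$. There is an $(\alpha,\beta)$-H\"older homeomorphism from $(0,1)$ onto $\spi(\phi)$ if and only if
\begin{equation}\label{crit}
\int_x^y\phi(u)^{1/\alpha}\,du\lesssim|z(x)-z(y)|^{1/\beta}\qquad(1<x<y).
\end{equation}
In that case one may take $H(x)=\phi(x)+\int_x^\infty\phi^{1/\alpha}$, which does not depend on $\beta$.
\end{thm}

\begin{proof}
Assume \eqref{crit}. Then $H$ is finite, and the upper bound in \eqref{H} holds because $\phi(x)-\phi(y)\leq|z(x)-z(y)|\lesssim|z(x)-z(y)|^{1/\beta}$. Also
\[
|z(x)-z(y)|\leq\phi(x)-\phi(y)+\phi(y)\big((y-x)\wedge2\big).
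\]
Since $1/\alpha\geq1$ and $\phi$ is bounded, this gives
\[
|z(x)-z(y)|^{1/\alpha}\lesssim\phi(x)-\phi(y)+(y-x)\phi(y)^{1/\alpha}\leq H(x)-H(y).
\]

For the converse, note that \eqref{crit} always holds when $y-x\leq\pi$, since then $|z(x)-z(y)|\geq\phi(x)(y-x)/\pi$. For $y-x>\pi$ we sum over half turns, as in \cite{F}. If $H$ is monotone and satisfies \eqref{H}, then $|H(u)-H(u+\pi)|\gtrsim\phi(u)^{1/\alpha}$ for all $u$. With $n=\lfloor(y-x)/\pi\rfloor$,
\[
\int_x^y\phi^{1/\alpha}\leq2\pi\sum_{j=0}^{n-1}\phi(x+j\pi)^{1/\alpha}\lesssim|H(x)-H(y)|\lesssim|z(x)-z(y)|^{1/\beta}.\qedhere
\]
\end{proof}

For convex winding functions only the case $y=\infty$ needs to be checked.

\begin{cor}\label{convex}
If $\phi$ is convex on some interval $[x_0,\infty)$, then \eqref{crit} is equivalent to
\begin{equation}\label{tail}
\int_x^\infty\phi(u)^{1/\alpha}\,du\lesssim\phi(x)^{1/\beta}\qquad(x>1).
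\end{equation}
\end{cor}

\begin{proof}
Letting $y\to\infty$ in \eqref{crit} gives \eqref{tail}. Assume \eqref{tail}. If $x\leq x_0$, then either $y-x\leq\pi$ or $|z(x)-z(y)|\gtrsim1$, and \eqref{crit} holds in both cases. Let $x>x_0$ and $\eta=1-\phi(y)/\phi(x)$, so that $|z(x)-z(y)|\geq\eta\phi(x)$. If $\eta\geq1/2$ we are done. Otherwise convexity gives $\phi\geq\phi(x)/2$ on $[x,x+(y-x)/(2\eta)]$, and \eqref{tail} yields
\[
\int_x^y\phi^{1/\alpha}\leq(y-x)\phi(x)^{1/\alpha}\lesssim\eta\,\phi(x)^{1/\beta}\leq(\eta\phi(x))^{1/\beta}.\qedhere
\]
\end{proof}

For example, suppose $\phi(x)=x^{-p}(\log x)^\gamma$ for large $x$. A solution exists exactly when $1/\alpha-1/\beta>1/p$, or $1/\alpha-1/\beta=1/p$ and $\gamma\leq0$. This contains \eqref{fraser}, and shows that the necessary condition for $\gamma>0$ in \cite[Section 6]{F} is sufficient. For $\phi(x)=\exp(-x^c)$ with $0<c<1$, every pair except $(1,1)$ is possible.

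The next theorem dispenses with spirals altogether. For a closed subarc $I$ of a compact metric arc, let $\rho(I)$ be the distance between the endpoints of $I$.

\begin{thm}\label{arcs}
A compact metric arc is the image of $[0,1]$ under an $(\alpha,\beta)$-H\"older homeomorphism if and only if there is $C>0$ such that
\begin{equation}\label{pack}
\sum_i\rho(I_i)^{1/\alpha}\leq C\sum_j\rho(J_j)^{1/\beta}
\end{equation}
for all finite families of closed subarcs such that the $I_i$ have disjoint interiors and $\bigcup_iI_i\subset\bigcup_jJ_j$.
\end{thm}

This is a two-sided form of the variation criterion, and is proved in Section \ref{secarcs}. For elliptical spirals the answer is again explicit, as we show in Section \ref{secest}.

\begin{thm}\label{ellwind}
There is an $(\alpha,\beta)$-H\"older homeomorphism from $(0,1)$ onto $\spi_{p,q}$ if and only if $p/\alpha\geq1+q/\beta$.
\end{thm}

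We turn to maps between spirals. The inverse of an $(\alpha,\beta)$-H\"older map is $(1/\beta,1/\alpha)$-H\"older, so the assumption $r\leq p$ in the next theorem loses nothing.

\begin{thm}\label{poly}
Let $0<r\leq p$. There is an $(\alpha,\beta)$-H\"older homeomorphism $\spi_p\to\spi_r$ if and only if at least one of the following holds:
\begin{enumerate}
\item[\rm(A)] $\alpha\leq r/p$;
\item[\rm(B)] $\alpha<r$ and $\displaystyle\beta\geq\Big(\alpha+\frac1p\Big)\vee\frac{r\alpha}{r-\alpha}$;
\item[\rm(C)] $\alpha<r$ and $\displaystyle p\beta-1\geq(p+1)\alpha\vee\frac{(p-1)r\alpha}{r-\alpha}$.
\end{enumerate}
\end{thm}

Case (A) comes from the radial stretch used in \cite{CV}. The maps in (B) send the centre of each spiral to the outer end of the other, while those in (C) fix the centre and wind with increasing speed. Both kinds are needed. Among Lipschitz homeomorphisms $\spi_3\to\spi_2$ the best $\beta$ is $5/3$, which comes from (C) only. Among Lipschitz homeomorphisms $\spi_5\to\spi_4$ it is $4/3$, which comes from (B) only. As $p\to\infty$, both (B) and (C) reduce to Fraser's condition \eqref{fraser} for $\spi_r$. The proof is in Section \ref{secpoly}.

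\begin{thm}\label{ell}
Let $0<p\leq q$ and $0<r\leq s$. There is an $\alpha$-H\"older homeomorphism $\spi_{p,q}\to\spi_{r,s}$ if and only if at least one of the following holds:
\begin{enumerate}
\item[\rm(a)] $\alpha<r$;
\item[\rm(b)] $\displaystyle\alpha\leq\frac rp\wedge\frac sq$;
\item[\rm(c)] $p\leq1$ and $\displaystyle\alpha\leq r\,\frac{2+q-p}{1+q}$.
\end{enumerate}
\end{thm}

By \cite{BFF}, the fraction in (c) is the box dimension of $\spi_{p,q}$. Thus for $p\leq1$ the optimal exponent is attained and equals
\[
1\wedge\max\Big\{\frac rp\wedge\frac sq,\ r\dim_{\mathrm B}\spi_{p,q}\Big\}.
\]
For instance, when $(p,q,r,s)=(3/5,1,1/2,1/2)$ the bounds of \cite{BFF} and \cite{CV} are $7/8$ and $5/6$, and the sharp exponent is $3/5$. The proof is in Section \ref{secell}.

\section{General arcs: proof of Theorem \ref{arcs}}\label{secarcs}

Identify the arc with $[0,1]$, carrying a metric $\rho$ that induces the usual topology. We use \eqref{H} with $\rho(x,y)$ in place of $|z(x)-z(y)|$. If $H$ satisfies \eqref{H}, then \eqref{pack} follows from $\sum_i|H(I_i)|\leq\sum_j|H(J_j)|$.

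Conversely, assume \eqref{pack}. For a closed interval $J$, let $D(J)$ be its $\rho$-diameter and let $W(J)$ be the infimum of $\sum_j\rho(J_j)^{1/\beta}$ over finite covers of $J$ by closed intervals. Shrinking each $I_i$ to an interval whose endpoints realise its diameter, we get
\begin{equation}\label{pack2}
\sum_iD(I_i)^{1/\alpha}\leq C\sum_jW(J_j)
\end{equation}
for the same families as in \eqref{pack}. Both $D$ and $W$ are monotone, are subadditive on adjacent intervals, and tend to $0$ uniformly as $|J|\to0$. They are therefore continuous in the endpoints. Both are positive on non-degenerate intervals, by \eqref{pack2} in the case of $W$.

We replace arbitrary intervals by two nested families. Similar subdivisions by diameter appear in \cite{M}.

\begin{lma}\label{tree}
Let $\omega$ be $D$ or $W$. There is a countable family of non-degenerate closed intervals, containing $[0,1]$, any two of which are nested or have disjoint interiors, with the following property. Every non-degenerate closed interval $I$ contains a member $P$ with $\omega(P)\geq\omega(I)/8$, and is covered by at most two members $P$ with $\omega(P)\leq4\omega(I)$.
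\end{lma}

\begin{proof}
Let $\omega_n=2^{-n}\omega([0,1])$. Starting with $\mathcal P_0=\{[0,1]\}$, we build successively finer partitions $\mathcal P_n$ whose members satisfy $\omega_n\leq\omega(P)\leq2\omega_n$. From each member of $\mathcal P_{n-1}$, cut off intervals with $\omega=\omega_n$ from left to right for as long as possible, and merge the remainder with the last of them. The process stops because these intervals have length bounded below. Our family is $\bigcup_n\mathcal P_n$.

An interval containing no member of $\mathcal P_n$ is covered by at most two adjacent members. For the first claim choose $n$ with $4\omega_n<\omega(I)\leq8\omega_n$; then $I$ must contain a member of $\mathcal P_n$. For the second, use $[0,1]$ if $\omega(I)=\omega_0$. Otherwise choose $n$ with $\omega_n/2\leq\omega(I)<\omega_n$; then $I$ contains no member of $\mathcal P_n$.
\end{proof}

Let $\mathcal P$ and $\mathcal Q$ be the families for $D$ and $W$, and take finite subfamilies $\mathcal P'$ and $\mathcal Q'$ with $[0,1]\in\mathcal Q'$. We claim that there is a non-atomic measure $\mu$ on $[0,1]$ with
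\begin{equation}\label{lp}
\mu(P)\geq D(P)^{1/\alpha}\quad(P\in\mathcal P'),\qquad\mu(Q)\leq CW(Q)\quad(Q\in\mathcal Q').
\end{equation}
The argument is in the spirit of Frank's discrete sandwich theorem \cite{Fk}. The endpoints of our intervals cut $[0,1]$ into finitely many cells, and \eqref{lp} is a system of linear inequalities for the masses of the cells. By Farkas' lemma it has a non-negative solution provided that
\begin{equation}\label{dual}
\sum_Pa_PD(P)^{1/\alpha}\leq C\sum_Qb_QW(Q)
\end{equation}
whenever $a_P,b_Q\geq0$ and $\sum a_P\mathbf 1_P\leq\sum b_Q\mathbf 1_Q$ inside every cell. These conditions define a rational polyhedral cone, so we may assume that $a_P$ and $b_Q$ are integers.

List the intervals $P$ by decreasing length, each repeated $a_P$ times. Put an entry in \emph{layer} $k$ if it is contained in exactly $k-1$ earlier entries. The entries containing a given cell form a chain, and the $k$th of them lies in layer $k$. So the intervals in layer $k$ have disjoint interiors, and their union is the union of the cells on which $\sum a_P\mathbf 1_P\geq k$. Do the same for the intervals $Q$. The $k$th layer of the first list is then covered by the $k$th layer of the second. Applying \eqref{pack2} to each layer and summing gives \eqref{dual}, and the claim follows.

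Let $\mathcal P'$ and $\mathcal Q'$ increase to $\mathcal P$ and $\mathcal Q$. The functions $x\mapsto\mu([0,x])$ are non-decreasing and bounded by $CW([0,1])$, so by Helly's selection theorem a subsequence converges pointwise to some $H$. The increments of $H$ satisfy \eqref{lp} on all of $\mathcal P$ and $\mathcal Q$. By Lemma \ref{tree}, for $x<y$,
\[
\big(\rho(x,y)/8\big)^{1/\alpha}\leq H(y)-H(x)\leq8CW([x,y])\leq8C\rho(x,y)^{1/\beta}.
\]
This is \eqref{H}.\qed

\section{Basic estimates and the proof of Theorem \ref{ellwind}}\label{secest}

In Sections \ref{secest}--\ref{secell} we write
\[
z(x)=x^{-p}\cos x+ix^{-q}\sin x,\qquad w(x)=x^{-r}\cos x+ix^{-s}\sin x .
\]
For $1\leq x<y$ put $\sigma=\sigma(x,y)=|e^{ix}-e^{iy}|+1-x/y$. We often use the elementary estimates
\begin{equation}\label{sig}
\begin{gathered}
\sigma\lesssim(y-x)\wedge1\lesssim x(1-x/y),\\
\sigma\approx y-x\ \text{ if }y-x\leq\pi,\qquad\sigma\gtrsim1/x\ \text{ if }y-x\geq1/4 .
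\end{gathered}
\end{equation}

\begin{lma}\label{dist}
For $1\leq x<y$ we have $x^{-q}\sigma\lesssim|z(x)-z(y)|\lesssim x^{-p}\sigma$.
\end{lma}

\begin{proof}
The linear map $\operatorname{diag}(x^p,x^q)$ sends $z(x)$ to $e^{ix}$, and sends $z(y)$ to a point $\zeta$ with $|\zeta|\leq(x/y)^p$ and $|\zeta-e^{iy}|\leq1-(x/y)^q$. Hence $|e^{ix}-\zeta|\gtrsim1-x/y$, and $|e^{ix}-\zeta|$ differs from $|e^{ix}-e^{iy}|$ by $O(1-x/y)$. So $|e^{ix}-\zeta|\approx\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ellwind}]
Suppose a monotone $H$ satisfies \eqref{H} on some interval $(x_0,\infty)$. Then $|H(k\pi)-H(k\pi+\pi)|\gtrsim k^{-p/\alpha}$ for large $k$. With $x=(n+\frac12)\pi$,
\[
\sum_{k>n}k^{-p/\alpha}\lesssim|H(x)-H(\infty)|\lesssim|z(x)|^{1/\beta}\approx n^{-q/\beta},
\]
which forces $p/\alpha\geq1+q/\beta$. Conversely, given this inequality, take $H(x)=x^{1-p/\alpha}$. Then $H(x)-H(y)\approx x^{1-p/\alpha}(1-x/y)$, and by \eqref{sig}
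\[
(x^{-p}\sigma)^{1/\alpha}\lesssim x^{-p/\alpha}\sigma\lesssim H(x)-H(y)\lesssim x^{-q/\beta}\sigma\lesssim(x^{-q}\sigma)^{1/\beta}.
\]
Lemma \ref{dist} now gives \eqref{H}.
\end{proof}

Every homeomorphism $f:\spi_{p,q}\to\spi_{r,s}$ has the form $f(z(x))=w(h(x))$, where $h$ is a homeomorphism of $(1,\infty)$. It extends to the closures of the spirals, and by compactness H\"older estimates need only be checked near each point of the closures. Note also that $z$ and $w$ are bi-Lipschitz on bounded intervals.

Suppose $f$ is $\alpha$-H\"older. Since $|w(n\pi)-w(n\pi+\pi)|\gtrsim n^{-r}$, every interval $I$ satisfies
\begin{equation}\label{len}
\sum_{n\,:\,[n\pi,n\pi+\pi]\subset h(I)}n^{-r/\alpha}\lesssim\int_I|z'(x)|\,dx\lesssim\int_Ix^{-p}\,dx .
\end{equation}
When $h$ is increasing we put
\[
T=\limsup_{x\to\infty}\frac{\log h(x)}{\log x}.
\]

\begin{lma}\label{growth}
Let $f$ be $\alpha$-H\"older. If $h$ is decreasing, then $\alpha<r$. If $h$ is increasing, then:
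\begin{enumerate}
\item[\rm(i)] $T\geq p\alpha/r$;
\item[\rm(ii)] if $p>1$, then $\alpha<r$ and $T\geq(p-1)\alpha/(r-\alpha)$;
\item[\rm(iii)] if $p\leq1$ and $\alpha>r$, then $T(1-r/\alpha)\leq1-p$ and $\alpha\leq r/p$.
\end{enumerate}
\end{lma}

\begin{proof}
If $h$ is decreasing, apply \eqref{len} to $I=(1,2)$. If $h$ is increasing, then $f(0)=0$, so $h(x)^{-r}\lesssim x^{-p\alpha}$ whenever $h(x)\in\pi\mathbb Z$. This gives (i). For (ii), \eqref{len} with $I=(x,\infty)$ gives $\alpha<r$ and $h(x)^{1-r/\alpha}\lesssim x^{1-p}$. For (iii), \eqref{len} with $I=(1,x)$ gives $h(x)^{1-r/\alpha}\lesssim x^{1-p}\log x$ for large $x$. Combining this with (i) gives $\alpha\leq r/p$, as in \cite{CV}.
\end{proof}

\section{Polynomial spirals: proof of Theorem \ref{poly}}\label{secpoly}

Here $q=p$ and $s=r$, so Lemma \ref{dist} determines distances up to constants.

\medskip\noindent\emph{Decreasing $h$.} We show that such a map exists exactly when (B) holds. If $f$ is $(\alpha,\beta)$-H\"older and $h$ is decreasing, then $f$ maps the smooth arc $z((1,2))$ onto a tail of $\spi_r$, and $f^{-1}$ maps $w((1,2))$ onto a tail of $\spi_p$. The proof of Theorem \ref{ellwind} applies to tails and gives
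\[
r/\alpha\geq1+r/\beta,\qquad p\beta\geq1+p\alpha .
\]
Together these are equivalent to (B). Conversely, assume (B) and choose a smooth $h$ with $h'<0$ such that
\[
x-1=h(x)^{1-r/\alpha}\quad\text{for $x$ near }1,\qquad h(x)-1=x^{1-p\beta}\quad\text{for large }x.
\]
The proof of Theorem \ref{ellwind} shows that $f$ is $(\alpha,\beta)$-H\"older near both ends, and elsewhere $f$ is locally bi-Lipschitz.

\medskip\noindent\emph{Increasing $h$: sufficiency.} In case (A) take $h(x)=x$ and note that $x^{-p}\sigma\leq x^{-r}\sigma\lesssim(x^{-p}\sigma)^\alpha$.

Suppose (C) holds and $\alpha>r/p$. Put $t=(p\beta-1)/r$ and $h(x)=x^t$, the analogue of the maps $g_t$ in \cite{F}. Condition (C) says that
\[
tr\geq(p+1)\alpha,\qquad tr\geq(p+t-1)\alpha,
\]
and in particular $t>1$. The images of $z(x)$ and $z(y)$ are at distance $\approx x^{-tr}\sigma'$, where $\sigma'=\sigma(x^t,y^t)$. If $y-x\leq1$, then $\sigma'\lesssim(x^{t-1}\sigma)^\alpha$. If $y-x>1$, then $\sigma'\lesssim1\lesssim(x\sigma)^\alpha$. In both cases $x^{-tr}\sigma'\lesssim(x^{-p}\sigma)^\alpha$. In the other direction $\sigma'\geq1-x/y\gtrsim\sigma/x$, so
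\[
x^{-tr}\sigma'\gtrsim x^{-p\beta}\sigma\gtrsim(x^{-p}\sigma)^\beta .
\]

\medskip\noindent\emph{Increasing $h$: necessity.} Let $f$ be $(\alpha,\beta)$-H\"older with $\alpha>r/p$. We prove (C). By Lemma \ref{growth} we have $T>1$, $p>1$, $\alpha<r$ and $T\geq(p-1)\alpha/(r-\alpha)$.

Since $T>1$, the continuous function $h(x+2\pi)-h(x)$ is unbounded as $x\to\infty$. It therefore equals an odd multiple of $\pi$ at arbitrarily large $x$. At such points
\[
h(x)^{-r}\leq|f(z(x))-f(z(x+2\pi))|\lesssim x^{-(p+1)\alpha},
\]
so $T\geq(p+1)\alpha/r$. As $T>1$, condition (C) will follow once we show that
\begin{equation}\label{upper}
h(x)\lesssim x^\tau\quad(x\geq2),\qquad\text{where }\tau=1\vee\frac{p\beta-1}{r}.
\end{equation}
Put $\Delta(x)=h(x+1)-h(x)$. There are four cases.

If $\Delta(x)=2\pi$, the lower H\"older bound at $z(x)$ and $z(x+1)$ gives $x^{-p\beta}\lesssim h(x)^{-r-1}$. Since $p\beta\leq r\tau+1\leq(r+1)\tau$, we get \eqref{upper}.

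If $\Delta\geq2\pi$ throughout $[x,2x]$, then for each $u\in[x,2x-1]$ there is $v\in[u+1,u+2]$ with $h(v)-h(u)\in2\pi\mathbb Z$. Hence
\[
u^{-p\beta}\lesssim|w(h(u))-w(h(v))|\leq h(u)^{-r}-h(u+2)^{-r}.
\]
Summing over $u=x,x+2,\dots$ gives $x^{1-p\beta}\lesssim h(x)^{-r}$, and so \eqref{upper}.

If $\Delta(x)\geq2\pi$ but the previous case fails, then $\Delta(u)=2\pi$ for some $u\in[x,2x]$, and $h(x)\leq h(u)\lesssim x^\tau$ by the first case.

Finally, if $\Delta(x)<2\pi$, let $u$ be the largest point of $[2,x]$ with $\Delta(u)=2\pi$, or $u=2$ if there is none. Then $\Delta\leq2\pi$ on $[u,x]$, so $h(x)\leq h(u)+2\pi(x-u+1)\lesssim x^\tau$.\qed

\section{Elliptical spirals: proof of Theorem \ref{ell}}\label{secell}

Write $X(x)=\operatorname{Re}z(x)=x^{-p}\cos x$, so that
\[
X'(x)=-x^{-p}\sqrt{1+p^2/x^2}\,\sin\big(x+\arctan(p/x)\big).
\]
For large $k$ there is thus a critical point $\xi_k=k\pi+O(1/k)$, and $X$ is strictly monotone on $[\xi_k,\xi_{k+1}]$. Moreover
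\begin{equation}\label{tips}
\begin{gathered}
X(\xi_k)=(-1)^k(k\pi)^{-p}\big(1+O(k^{-2})\big),\\
|X'(x)|\approx k^{-p}|x-\xi_k|\quad\text{for }|x-\xi_k|\leq2 .
\end{gathered}
\end{equation}
The function $U=\operatorname{Re}w$ has critical points $\eta_k$ with the same properties, with $r$ in place of $p$.

\subsection{Sufficiency of (a) and (c)}

Choose $t\geq1$ with
\[
tr\geq(q+1)\alpha,\qquad tr\geq(p+t-1)\alpha .
\]
In case (a) any large $t$ will do. If (c) holds and (a) does not, take $t=(q+1)\alpha/r$. We use a version of $x^t$ which slows down at the sharp ends of each turn. Let $\chi$ be the indicator function of $\{u:|\cos u|\leq1/2\}$ and put
\[
h(x)=1+\int_1^xu^{t-1}\big(u^{p-q}+\chi(u)\big)\,du\approx x^t .
\]
If $y-x\geq1/4$, then by \eqref{sig} and Lemma \ref{dist}
\[
|w(h(x))-w(h(y))|\lesssim x^{-tr}\leq x^{-(q+1)\alpha}\lesssim|z(x)-z(y)|^\alpha .
\]
If $0<y-x<1/4$ and $x$ is large, we claim that $h(y)-h(x)\lesssim x^{p+t-1}|z(x)-z(y)|$. When $\chi$ vanishes on $[x,y]$ this follows from $|z(x)-z(y)|\gtrsim x^{-q}(y-x)$. Otherwise $|\cos u|\leq3/4$ on $[x,y]$, and it follows from $|X(x)-X(y)|\gtrsim x^{-p}(y-x)$. Therefore
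\[
|w(h(x))-w(h(y))|\lesssim x^{-tr}\big(h(y)-h(x)\big)^\alpha\lesssim|z(x)-z(y)|^\alpha .
\]

\subsection{Sufficiency of (b)}

The obvious choice $h(x)=x$ need not work when the domain is thin. Instead we make the real part of the image depend only on the real part of the point.

Let $\gamma=r/p\geq\alpha$ and $\Phi_0(u)=\operatorname{sgn}(u)|u|^\gamma$. Fix a large $k_0$. Define $\Phi$ by $\Phi(0)=0$ and $\Phi(X(\xi_k))=U(\eta_k)$ for $k\geq k_0$, interpolating linearly between $X(\xi_k)$ and $X(\xi_{k+2})$. By \eqref{tips} these two nodes are $\approx k^{-p-1}$ apart and their images are $\approx k^{-r-1}$ apart. At the nodes $\Phi-\Phi_0=O(k^{-r-2})$, and the error in interpolating $\Phi_0$ linearly between them is also $O(k^{-r-2})$. Hence
\begin{equation}\label{Phi}
\Phi'(u)\approx|u|^{\gamma-1}\ \text{ off the nodes},\qquad\Phi(u)=\Phi_0(u)\big(1+O(|u|^{2/p})\big).
\end{equation}
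For $k\geq k_0$ define $h:[\xi_k,\xi_{k+1}]\to[\eta_k,\eta_{k+1}]$ by
\[
U(h(x))=\Phi(X(x)),
\]
and extend $h$ affinely to $(1,\xi_{k_0}]$. For $x\geq\xi_{k_0}$ we have $\operatorname{Re}f(z(x))=\Phi(\operatorname{Re}z(x))$, and $\Phi$ is $\alpha$-H\"older by \eqref{Phi}. It remains to treat the imaginary part $V(x)=h(x)^{-s}\sin h(x)$, for which we need two facts about $h$.

First,
\begin{equation}\label{hloc}
|h(x)-h(y)|\lesssim|x-y|^\alpha\qquad(|x-y|\leq1).
\end{equation}
If $|x-\xi_k|\leq1$, then $\Phi'(X(x))\approx k^{p-r}$. So \eqref{tips} gives $|h(x)-\eta_k|\approx|x-\xi_k|$, and then $h'=\Phi'(X)X'/U'(h)\approx1$ there, apart from finitely many points. On $[\xi_k+1,\xi_{k+1}-1]$, the values of $h$ are consequently at distance $\gtrsim1$ from $\eta_k$ and $\eta_{k+1}$, so $|U'(h)|\approx k^{-r}$. For $x,y$ in this interval,
\[
k^{-r}|h(x)-h(y)|\lesssim|\Phi_0(X(x))-\Phi_0(X(y))|\lesssim k^{-r}|x-y|^\alpha .
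\]
This proves \eqref{hloc}.

Second, let $g$ be the increasing homeomorphism of $\mathbb R$ which fixes $\pi\mathbb Z$ pointwise and satisfies $\cos g(x)=\Phi_0(\cos x)$. It is bi-Lipschitz near $\pi\mathbb Z$, and $\sin g$ is $2\pi$-periodic and $\alpha$-H\"older. We claim that
\begin{equation}\label{hg}
h(x)=g(x)+O(1/x).
\end{equation}
Let $\theta=\operatorname{dist}(x,\pi\mathbb Z)$ and let $K$ be a large constant. If $\theta\leq K/x$, then $h(x)$ and $g(x)$ are both within $O(1/x)$ of $x$. Otherwise $x$, $g(x)$ and $h(x)$ lie in the same component of $\mathbb R\setminus\pi\mathbb Z$, each at distance $\approx\theta$ from $\pi\mathbb Z$. In particular $|h(x)-x|\lesssim\theta$, and \eqref{Phi} gives
\[
\cos h(x)=\big(h(x)/x\big)^r\big(1+O(x^{-2})\big)\cos g(x)=\cos g(x)+O(\theta/x).
\]
Since $|\sin|\gtrsim\theta$ between $g(x)$ and $h(x)$, we obtain \eqref{hg}.

Now let $x<y$ be large. If $y-x\leq1$, then \eqref{hloc} gives $|V(x)-V(y)|\lesssim x^{-s}\sigma^\alpha$. If $y-x>1$, then $\sigma\gtrsim1/x$. By \eqref{hg} we have $V(x)=x^{-s}\sin g(x)+O(x^{-s-1})$, so again
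\[
|V(x)-V(y)|\lesssim x^{-s}\big(|e^{ix}-e^{iy}|^\alpha+1-x/y+1/x\big)\lesssim x^{-s}\sigma^\alpha .
\]
As $s\geq q\alpha$, Lemma \ref{dist} shows that this is $\lesssim|z(x)-z(y)|^\alpha$.

\subsection{Necessity}

Let $f$ be $\alpha$-H\"older and suppose that (a) and (c) fail. We prove (b). By Lemma \ref{growth}, $h$ is increasing and $p\leq1$. With $\kappa=\alpha/r$, the failure of (c) means that
\begin{equation}\label{kappa}
\kappa-1>\frac{1-p}{1+q}.
\end{equation}
Lemma \ref{growth}(iii) now gives $\alpha\leq r/p$, and hence $p<1$. Put $E_0=T/\kappa$, which is positive by Lemma \ref{growth}(i). Part (iii) says that $(\kappa-1)E_0\leq1-p$, so $E_0<1+q$. It remains to show that $\alpha\leq s/q$.

The main tool is that two nearby arcs must be wound almost equally often.

\begin{lma}\label{lock}
For each $E>E_0$ there is $x_0$ with the following property. If $I\subset[x_0,\infty)$ is a compact interval and $\psi:I\to J$ is an increasing homeomorphism with $|z(\psi(x))-z(x)|\leq x^{-E}$ on $I$, then $|h(I)|\leq|h(J)|+3\pi$.
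\end{lma}

\begin{proof}
Since $E>E_0$, we have $x^{-E\alpha}=o(h(x)^{-r})$. If $x\in I$ and $h(x)\in\pi\mathbb Z$, then $|\operatorname{Re}f(z(x))|=h(x)^{-r}$. For large $x_0$ the H\"older bound therefore forces $\cos h(\psi(x))$ to have the same sign as $\cos h(x)$. The interval $h(I)$ contains $n\geq|h(I)|/\pi-1$ multiples of $\pi$. So $\cos h$ changes sign at least $n-1$ times on $J$. As $h$ is monotone, $|h(J)|\geq(n-2)\pi$.
\end{proof}

\noindent\emph{Claim 1: $E_0<1+p$.}

\medskip\noindent\emph{Proof of Claim 1.} Fix $E\in(E_0,1+q)$ and $0<\lambda\leq1/2$ with $\lambda<1+q-E$. We bound the increment of $h$ over the $k$th half turn by sliding most of this half turn vertically onto the outer ones. Let $j_0$ be a large integer independent of $k$. For $j_0\leq j\leq k$ put
\begin{gather*}
a=((k+1)\pi)^{-p}\sqrt{1-k^{-2\lambda}},\qquad\theta_j^2=k^{-2\lambda}+\frac{k-j}{k},\\
I_j=\{x\in[j\pi,(j+1)\pi]:|X(x)|\leq a\}.
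\end{gather*}
For $1\leq x\leq(j+1)\pi$,
\begin{equation}\label{theta}
1-a^2x^{2p}\geq1-(1-k^{-2\lambda})\Big(\frac{j+1}{k+1}\Big)^{2p}\gtrsim\theta_j^2\gtrsim j^{-2\lambda}.
\end{equation}
On $I_j$ we thus have $\sin^2x=1-X(x)^2x^{2p}\gtrsim1/j$, so $X'$ has the constant sign $(-1)^{j+1}$ there. At the two ends of $[j\pi,(j+1)\pi]$ the function $X$ has opposite signs and modulus greater than $a$. Hence $I_j$ is an interval which $X$ maps homeomorphically onto $[-a,a]$.

For $j\geq j_0+2$, let $\psi_j:I_j\to I_{j-2}$ be the increasing homeomorphism that preserves $X$. If $x\in I_j\cup I_{j-2}$ and $X(x)=u$, then
\[
\operatorname{Im}z(x)=(-1)^jF_u(x),\qquad\text{where }F_u(x)=x^{-q}\sqrt{1-u^2x^{2p}}.
\]
By \eqref{theta}, $|F_u'|\lesssim j^{-q-1}/\theta_j$ on $[(j-2)\pi,(j+1)\pi]$, uniformly for $|u|\leq a$. Therefore
\[
\eps_j:=\sup_{x\in I_j}|z(\psi_j(x))-z(x)|\lesssim j^{-q-1}/\theta_j\lesssim j^{-q-1+\lambda}.
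\]

Let $M$ be a power of $2$. Consider the indices $j\in[M,2M)$ with $j_0+2\leq j\leq k$ and $j\equiv k\pmod2$, and put $\delta=(2M\pi)^{-E}$. Since $1+q-\lambda>E$ and $j_0$ is large, each of these indices has $\eps_j\leq\delta/2$. Also $\sum\theta_j^{-1}\lesssim M$ over these indices. Indeed, if $M\leq k/4$ then each term is bounded, and otherwise
\[
\sum\theta_j^{-1}\leq\sum_{j\leq k}\Big(\frac{k}{k-j+1}\Big)^{1/2}\lesssim k\lesssim M.
\]
Thus $\sum\eps_j\lesssim M^{-q}$. We can therefore split the indices into $O(1+M^{E-q})$ groups of successive indices, with $\sum\eps_j\leq\delta$ in each group. Lemma \ref{lock} applies to the composition of the maps $\psi_j$ in each group. Passing through all groups and all $M$ takes us from $I_k$ to $I_{j_0}$ or $I_{j_0+1}$, and gives
\[
|h(I_k)|\lesssim(1+k^{E-q})\log k .
\]

The rest of $[k\pi,(k+1)\pi]$ consists of two intervals on which $|\cos x|>a(k\pi)^p$, and so $|\sin x|\lesssim k^{-\lambda}$. They have length $\lesssim k^{-\lambda}$, and $|z'|\lesssim k^{-p-\lambda}+k^{-q}$ on them. Since $h^{r/\alpha}\lesssim k^E$ there, \eqref{len} shows that $h$ increases by $\lesssim1+k^E(k^{-p-2\lambda}+k^{-q})$ over each. Summing the increments over $k$, we find
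\[
T\leq1+\max\{0,\ E-q,\ E-p-2\lambda\}.
\]
Let $E\to E_0$ and $\lambda\to\lambda_0=\frac12\wedge(1+q-E_0)$. As $T=\kappa E_0$, one of the following holds:
\[
\kappa E_0\leq1,\qquad(\kappa-1)E_0\leq1-q,\qquad(\kappa-1)E_0\leq1-p-2\lambda_0 .
\]
The third is impossible. If $\lambda_0=1/2$ its right side is negative, and otherwise \eqref{kappa} gives
\[
(\kappa-1)E_0>\frac{(1-p)(1+q-\lambda_0)}{1+q}>1-p-2\lambda_0 .
\]
The first gives $E_0<1$. The second, with \eqref{kappa}, gives $(1-p)E_0<1-q^2\leq1-p^2$. In either case $E_0<1+p$.

\medskip\noindent\emph{Claim 2: $h(x)\lesssim x$.}

\medskip\noindent\emph{Proof of Claim 2.} Choose $E\in(E_0,1+p)$. By Lemma \ref{dist}, $|z(u-2\pi)-z(u)|\leq u^{-E}$ for large $u$. Applying Lemma \ref{lock} with $\psi(u)=u-2\pi$ and a large fixed $x_0$ gives
\[
h(x+2\pi)-h(x_0+2\pi)\leq h(x)-h(x_0)+3\pi\qquad(x>x_0).
\]
So $h(x+2\pi)-h(x)$ is bounded, which proves the claim.

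\medskip
Finally, suppose that $\alpha>s/q$. Let $k$ be large. Since $|X(\xi_{k-1})|>|X(\xi_{k+1})|$, for each $y\in[\xi_k,\xi_{k+1}]$ there is a unique $y^*\in[\xi_{k-1},\xi_k]$ with $X(y^*)=X(y)$. This point depends continuously on $y$, and $|z(y)-z(y^*)|\lesssim k^{-q}$. If $h(\xi_{k+1})-h(\xi_k)\geq1/4$, then $h(y)-h(y^*)=1/4$ for some $y$. Claim 2 and Lemma \ref{dist}, applied to $w$, then give
\[
k^{-s}\lesssim h(y^*)^{-s}\lesssim|f(z(y))-f(z(y^*))|\lesssim k^{-q\alpha},
\]
which is false for large $k$. So $h(\xi_{k+1})-h(\xi_k)<1/4$ for all large $k$.

Put $x_k=(2k+\frac12)\pi$, so that $z(x_k)=ix_k^{-q}$ and $h(x_{k+1})-h(x_k)<3/4$ for large $k$. For each large $n$ we can choose $k_n$ with $|h(x_{k_n})-n\pi|<1$, and the sequence $k_n$ is increasing. Comparing real parts,
\[
n^{-r/\alpha}\lesssim|f(z(x_{k_n}))-f(z(x_{k_{n+1}}))|^{1/\alpha}\lesssim x_{k_n}^{-q}-x_{k_{n+1}}^{-q}.
\]
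The right side is summable in $n$, contradicting $\alpha\geq r$. Hence $\alpha\leq s/q$, and the proof of Theorem \ref{ell} is complete.\qed

\section{Comparable winding functions and remaining questions}

Corollary \ref{convex} depends only on the size of $\phi$, but without convexity size is not enough. Let $x_n=100^n$. For large $n$, modify $x^{-p}$ inside $[x_n,x_n+4\pi]$ so that it is affine on each half of this interval, with
\[
\phi(x_n+2\pi)=x_n^{-p}(1-e^{-x_n}).
\]
Then $\phi$ is a winding function, and $x^p\phi(x)$ is Lipschitz and tends to $1$. However, \eqref{crit} fails along the pairs $(x_n,x_n+2\pi)$ for every $\alpha$ and $\beta$, since the left side decays polynomially and the right side exponentially. So $\spi(\phi)$ has no bi-H\"older parametrisation, and it is not bi-Lipschitz equivalent to $\spi_p$. The reduction stated as Theorem 6.1 in the May 2019 preprint of \cite{F} therefore needs an extra hypothesis separating successive turns. We have not used that reduction.

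Two questions are not settled here. Theorem \ref{ell} concerns the forward exponent only, and we have not determined all pairs $(\alpha,\beta)$ for maps between two general elliptical spirals. Also, the upper bounds of \cite{BFF,CV} apply to surjections, whereas Lemma \ref{lock} uses the monotonicity of $h$. We do not know the sharp exponent for surjections $\spi_{p,q}\to\spi_{r,s}$ in general.

\end{document}
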